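\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathcal R}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{Markovian embedding, detailed balance and pumping current in non-Markovian $N$-state models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-convoluted $N$-state master equations under periodic modulation of arbitrary amplitude and frequency are studied. Necessary and sufficient conditions are derived for such an equation to arise from finitely many hidden states with periodic rates on a fixed graph. The same problem is solved under instantaneous detailed balance, when each visible state has a hidden neighbor of its own. Detailed balance is found to restrict only the leading short-time and long-time behavior of the memory kernel. The embeddings are extended to the full counting statistics of the pumping current. The current of the six-state model of Paasonen and Hayakawa is also obtained at all frequencies.
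\end{abstract}

\maketitle

\section{Introduction}

A Markovian master equation (ME) acquires a memory kernel when some of its states are hidden from view. The converse step, in which hidden states are introduced to remove a given memory, is called Markovian embedding. It turns a non-Markovian ME (nMME) into finitely many ordinary differential equations and, if the new variables are probabilities, supplies a kinetic mechanism. For constant rates its limits are known. O'Cinneide characterized the waiting-time densities that finitely many states can generate \cite{OC}. Under detailed balance, return times must be mixtures of exponentials \cite{Keilson}, a fact used to detect nonequilibrium \cite{Tu}.

Periodic modulation of the rates can pump a current without a net bias \cite{SN,RHJ}. For two Markovian states this current is known beyond the adiabatic limit \cite{TFHH}. Paasonen and Hayakawa \cite{PH} introduced memory by eliminating four states from a modulated $(N+4)$-state ME. For $N=2$ they calculated the current by low-frequency expansions and by numerical integration. They concluded that embedding applies to a broad class of systems with memory, but did not identify that class.

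In this paper we identify the class for every $N$. We then determine which of its members can be realized by a stochastic pump, that is, by rates which obey detailed balance at every instant. To our knowledge neither characterization has been given before.

The paper is organized as follows. Section \ref{model} defines the problem and reviews earlier approaches. Section \ref{results} states the two theorems and their consequences for the current. We discuss their scope in Sec.~\ref{disc} and conclude in Sec.~\ref{concl}. The proofs are given in the Appendices.

\section{\label{model}Periodically Modulated Model with Hidden States}

\subsection{Markovian Formulation}

We fix a period $T=2\pi/\Omega$. Throughout, \emph{periodic} means smooth and $T$-periodic, and an overbar denotes the cycle average. Dots denote time derivatives, while primes are only labels. A \emph{rate} is a periodic function that is either identically zero or everywhere positive, so that the transition graph is fixed.

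Let $p$ be the probabilities of $N$ visible states and $q$ those of finitely many hidden states, with
\begin{equation}
\frac{d}{dt}\begin{bmatrix}p\\q\end{bmatrix}=L(t)\begin{bmatrix}p\\q\end{bmatrix},\qquad
L=\begin{bmatrix}S&W_{\rm in}\\W_{\rm out}&K\end{bmatrix}.\label{ME}
\end{equation}
The off-diagonal elements of $L$ are rates, its columns sum to zero, and some visible state can be reached from every hidden state. We say that $L$ obeys \emph{detailed balance} if there are positive periodic weights $\pi_a$ with
\begin{equation}
L_{ab}(t)\pi_b(t)=L_{ba}(t)\pi_a(t)
\end{equation}
for all states and all $t$. A \emph{private neighbor} of a visible state is a hidden state linked to it and to no other visible state. The adjacent states of the six-state model in Ref.~\cite{PH} are of this kind.

\subsection{Non-Markovian Form}

If the hidden states are empty at $t_0$, eliminating them gives
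\begin{align}
\dot p(t)&=S(t)p(t)+\int_{t_0}^tM(t,s)p(s)\,ds,\label{nMME}\\
M(t,s)&=W_{\rm in}(t)U(t,s)W_{\rm out}(s),\label{kernel}
\end{align}
where $U$ is the propagator generated by $K$. Given Eq.~\eqref{nMME} with periodic $S$, we call Eq.~\eqref{ME} an \emph{embedding} if it has the same $S$ and satisfies Eq.~\eqref{kernel} for all $t\ge s$. The element $M_{ij}(t,s)$ is the intensity of excursions that leave $j$ at time $s$ and reappear in $i$ at time $t$. All embeddings therefore give the same law of visible trajectories.

We write $\tau=t-s$. A function $g(t,s)$ is \emph{separable} if it is a finite sum of products $u(t)v(s)$ of periodic functions. A \emph{Floquet sum} is a finite sum of terms $\tau^je^{-z\tau}g(t,s)$ with separable $g$, where $z$ and $g$ may be complex.

The closest general construction is that of Magazz\`u, Denisov and H\"anggi \cite{MDH}, who made the equation local in time for Floquet sums with $j=0$. Their auxiliary variables need not be probabilities, so their construction does not decide whether a jump process exists.

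Concerning detailed balance, Raz, Suba\c{s}\i{} and Jarzynski \cite{RSJ} showed that a stochastic pump can match the time-averaged probabilities, currents and entropy production of a nonequilibrium steady state. Esposito and Parrondo \cite{EP} obtained effective forces from hidden pumps under a separation of time scales. Work on thermodynamic inference extracts properties of a given hidden network from short-time waiting statistics, for constant \cite{MES} and periodic \cite{MDMS} rates. Our problem is to construct a network that reproduces an entire prescribed two-time kernel exactly.

\section{\label{results}Results}

\subsection{Existence of an embedding}

We call a real function $f(t,s)$, $t\ge s$, \emph{regular} if it has two properties.

(i) It is a Floquet sum of the form
\begin{equation}
f=e^{-\gamma\tau}\Big[\sum_{j=0}^k\tau^jg_j(t,s)+\sum_\alpha\tau^{j_\alpha}e^{-z_\alpha\tau}\tilde g_\alpha(t,s)\Big],\label{reg}
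\end{equation}
where $\gamma$ and the $g_j$ are real, $\operatorname{Re}z_\alpha>0$, and $g_k>0$ everywhere.

(ii) It is positive for $\tau>0$, and $f=h(s)\tau^d+O(\tau^{d+1})$ as $\tau\to0$, with an integer $d\ge0$ and $h>0$ everywhere.

We call $\gamma$ the \emph{exponent}, $d$ the \emph{order} and $h$ the \emph{leading coefficient}. A regular function is \emph{simple} if $k=0$.

\begin{theorem}\label{T1}
Equation \eqref{nMME} has an embedding if and only if the following conditions hold.

{\rm(E1)} The off-diagonal elements of $S$ are rates, and $\sum_i[S_{ij}(s)+\int_s^\infty M_{ij}(t,s)\,dt]=0$ for all $j$ and $s$.

{\rm(E2)} Each $M_{ij}$ is identically zero, or regular with a positive exponent.
\end{theorem}

The proof is in Appendix \ref{A}. As an example, take $N=1$ and $M=e^{-\tau}(2+\cos\nu\tau)$ with $\nu\neq0$, and fix $S$ by (E1). This positive kernel has no embedding with constant rates \cite{OC}. It has a periodic one exactly when $\nu$ is an integer multiple of $\Omega$.

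\subsection{Embedding under detailed balance}

Let $\pi_1,\dots,\pi_N$ be positive periodic weights, and set
\begin{equation}
G(t,s)=M(t,s)\Pi(s),\qquad\Pi=\diag(\pi_1,\dots,\pi_N).
\end{equation}
We write $\gamma_{ij}$, $d_{ij}$ and $h_{ij}$ for the exponent, order and leading coefficient of $G_{ij}$. A matrix is \emph{completely positive} if it equals $CC\tp$ for some entrywise nonnegative $C$ \cite{BS}. This notion is unrelated to the one used for quantum maps.

\begin{theorem}\label{T2}
Assume {\rm(E1)} and {\rm(E2)}. An embedding that obeys detailed balance with visible weights $\pi_i$, and in which every visible state has a private neighbor, exists if and only if the following conditions hold.

{\rm(D1)} $S\Pi$ is symmetric.

{\rm(D2)} If $G_{ij}\not\equiv0$, then $G_{ij}$, $G_{ji}$ and $G_{ii}$ are simple, and
\[
\gamma_{ij}=\gamma_{ji}\ge\gamma_{ii},\qquad d_{ij}=d_{ji},\qquad h_{ij}=h_{ji}.
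\]

{\rm(D3)} For some $\eta>0$, the matrix $G(t,t)-\eta I$ is completely positive for all $t$.

Without the requirement of private neighbors, the conditions remain necessary with $\eta=0$.
\end{theorem}

The proof is in Appendix \ref{B}. Condition (D3) is automatic when $M(t,t)$ is diagonal with positive diagonal elements. For $N\le4$ it says only that $G(t,t)$ is positive definite, because an entrywise nonnegative positive semidefinite matrix of that size is completely positive \cite{BS}. For $N=1$, the kernels of stochastic pumps are exactly the decaying simple functions of order zero.

With constant rates, detailed balance makes $G(\tau)$ symmetric for every $\tau$ and makes its diagonal elements completely monotone. Under modulation, neither restriction survives at intermediate $\tau$.

\subsection{Pumping current}

A current is defined by attaching an integer count to each transition into, within or out of the hidden states. Let $M^{(n)}$ be the part of $M$ due to excursions of total count $n$, and let $G^{(n)}=M^{(n)}\Pi$. The counting field enters Eq.~\eqref{nMME} through $\sum_ne^{n\chi}M^{(n)}$, as for stationary kernels \cite{Flindt}.

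\begin{corollary}
Let $M=\sum_nM^{(n)}$ be a finite sum. Suppose that {\rm(E1)} holds and that each $M^{(n)}$ satisfies {\rm(E2)}. Then some embedding with counts reproduces every $M^{(n)}$.

Suppose also that the $M^{(0)}_{ii}$ have order zero and all other nonzero elements have positive order. Then the embedding can be chosen to obey detailed balance with visible weights $\pi_i$, with opposite counts for opposite jumps, if and only if {\rm(D1)} and {\rm(D2)} hold with $G^{(n)}_{ij},G^{(-n)}_{ji},G^{(0)}_{ii}$ in place of $G_{ij},G_{ji},G_{ii}$.
\end{corollary}

Such an embedding reproduces the joint law of the visible trajectory and the counts of completed excursions. Hence it reproduces all their cumulants.

For example, take three states on a ring with $S=-\frac{11}{6}I$ and
\begin{equation}
M_{ii}=e^{-\tau},\qquad M_{i+1,i}=e^{-\tau}-e^{-2\tau},\qquad M_{i,i+1}=\tfrac12(e^{-\tau}-e^{-3\tau}).
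\end{equation}
Including the probability held in hidden states, the stationary normalization reads $3p_i(1+1+\frac34+\frac49)=1$. The net rate of completed excursions from $i$ to $i+1$ is thus $(\frac12-\frac13)p_i=2/115$. Conditions (D1)--(D3) hold with $\pi_i=1$. For any prescribed $T$, a finite stochastic pump therefore generates this process exactly, although the visible statistics show no trace of the modulation.

Finally, consider the six-state model of Ref.~\cite{PH}, recalled in Appendix \ref{C}. It has an internal rate $w$ and modulated rates $k_1=1+r\cos\Omega t$ and $k_2=1+r\cos(\Omega t-\varphi)$, with $0<r<1$. At short times,
\[
M^{(1)}_{12}\simeq M^{(0)}_{21}\simeq w^2k_1\tau,\qquad M^{(-1)}_{21}\simeq M^{(0)}_{12}\simeq w^2k_2\tau .
\]
Condition (D2) would require $\pi_1/\pi_2=k_1/k_2=k_2/k_1$. Thus, unless $k_1\equiv k_2$, no embedding of these counted kernels obeys detailed balance, including the original one. Its current is nevertheless explicit. With $\Gamma=2+w$,
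\begin{equation}
\overline J=-\frac{w\Omega r^2\sin\varphi}{12\Gamma}\sum_{m=1}^\infty m\binom{2m}{m}
\frac{[r\cos(\varphi/2)]^{2m-2}}{\prod_{j=1}^m(\Gamma^2+j^2\Omega^2)}.\label{J}
\end{equation}
For $\sin\varphi\ne0$ the current never reverses as $\Omega$ varies, and the magnitude of the charge per cycle decreases strictly with $\Omega$. The adiabatic limit is
\begin{equation}
\lim_{\Omega\to0}\frac{\overline J}{\Omega}=-\frac{wr^2\sin\varphi}{6[\Gamma^2-4r^2\cos^2(\varphi/2)]^{3/2}},\label{Jad}
\end{equation}
which agrees with Ref.~\cite{PH} at $\varphi=\pi/2$.

\section{\label{disc}Discussion}

The necessity of the short-time symmetry in (D2) is the periodic version of a known principle: short-time ratios of waiting-time densities reveal the affinity of the shortest hidden cycle \cite{MES}. The main content of Theorem \ref{T2} is sufficiency. Once (D1)--(D3) hold, no observation of visible trajectories can exclude a hidden stochastic pump. In particular, peaked return-time densities and steady circulation do not exclude one.

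The results have three limitations. First, we do not cover rates that switch off for part of the cycle, or visible states that are themselves groups of states. Second, the embeddings depend on $T$ and may contain many states and high harmonics of $\Omega$. We bound neither of these, and unlike Ref.~\cite{RSJ} we do not prescribe the entropy production.

Third, if private neighbors are not required, we have not classified the kernels that satisfy (D3) only with $\eta=0$. Further constraints do appear there. For instance, Eq.~\eqref{sym} below shows that $G(s,s)x=0$ forces $G(t,s)x=0$ for all $t\ge s$.

\section{\label{concl}Conclusion}

We have characterized the periodically modulated nMMEs that possess a finite Markovian embedding on a fixed graph, and those that possess one with detailed balance and private neighbors. The conditions are read directly from the kernel and involve no expansion in amplitude or frequency. Natural next problems are the least number of hidden states and the least dissipation needed to realize a given kernel.

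\appendix

\section{\label{A}Details of the general embedding}

It is convenient to set probability conservation aside. A \emph{network} is a triple $(C,K,B)$ of periodic matrices in which the elements of $B$ and $C$ and the off-diagonal elements of $K$ are rates. The diagonal of $K$ is arbitrary. The kernel of the network is $C(t)U(t,s)B(s)$, and disjoint unions add kernels. We write $(f*f')(t,s)=\int_s^tf(t,r)f'(r,s)\,dr$, denote unit vectors by $e_a$, and read matrix inequalities entrywise.

By Floquet's theorem, Floquet sums are exactly the kernels of finite periodic linear systems without sign constraints. They are therefore closed under $*$. Moreover, the sequences $n^je^{-znT}$ with distinct $(j,e^{-zT})$ are linearly independent, and no nontrivial combination of nondecaying ones tends to zero. Evaluating at $t+nT$ thus shows that a Floquet sum which tends to zero contains only decaying terms.

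\begin{lemma}\label{norm}
If $M$ decays exponentially, is the kernel of a network, and satisfies {\rm(E1)}, then an embedding exists. If $K=K\tp$ and $B=C\tp\Pi^{-1}$, it obeys detailed balance.
\end{lemma}
\begin{proof}
Delete the states that lie on no path from an input to an output, and put
\[
y(s)\tp=\int_s^\infty\mathbf 1\tp C(t)U(t,s)\,dt .
\]
Each $y_a$ is positive. It is finite because $[U(s,s-T)B(s)]_{aj}>0$ for some $j$, so that its integrand is bounded by a multiple of $\sum_iM_{ij}(t,s-T)$. The vector $y$ is periodic and obeys $\dot y\tp+y\tp K+\mathbf 1\tp C=0$. With $Y=\diag(y)$, take the hidden block $YKY^{-1}+\dot YY^{-1}$, together with $W_{\rm in}=CY^{-1}$ and $W_{\rm out}=YB$. The kernel is unchanged. The hidden columns sum to zero by the equation for $y$, and the visible ones by (E1). In the symmetric case, all transitions involving hidden states are balanced by the weights $\pi_a=y_a^2$. The remaining ones are balanced whenever $S\Pi$ is symmetric, which is understood in that case.
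\end{proof}

\begin{lemma}\label{convex}
Let $x_1,\dots,x_m$ and $y$ be smooth vector functions on a circle or torus. If $y$ is everywhere interior to the convex cone generated by the $x_a$, then $y=\sum_a\beta_ax_a$ with smooth $\beta_a>0$. If $y$ stays in the interior of the convex cone generated by a fixed set, the same holds with finitely many constant $x_a$ from that set.
\end{lemma}
\begin{proof}
At a given point, $y-\epsilon\sum_ax_a$ lies in the cone for small $\epsilon$, so positive coefficients exist. They extend smoothly to a neighborhood by adjusting the coefficients of a basis among the $x_a$. A partition of unity joins the local choices. For the second claim, enclose each value of $y$ in an open simplex with vertices in the cone, and use compactness.
\end{proof}

\begin{lemma}\label{struct}
A regular function of order zero is a finite sum
\begin{equation}
f=e^{-\gamma\tau}\sum_lu_l(t)\phi_l(\tau)v_l(s).\label{prod}
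\end{equation}
Here $u_l,v_l>0$ are periodic. Each $\phi_l$ is positive on $[0,\infty)$, and is a polynomial of degree $k$ plus a decaying exponential polynomial.
\end{lemma}
\begin{proof}
Take the real part of the bracket in Eq.~\eqref{reg} and regard $\tau$ as independent of $t$ and $s$. Add the term $\Lambda e^{-\tau}[1-\cos\Omega(t-s-\tau)]$, and call the result $F(t,\tau,s)$. It still equals $e^{\gamma\tau}f$ when $\tau=t-s$.

Since $g_k>0$, there is a $\tau_0$ such that $F>0$ for all $\tau\ge\tau_0$ and $\Lambda\ge0$. Where the added term vanishes, $F=e^{\gamma\tau}f(s+\tau,s)>0$. By compactness of the region $\tau\le\tau_0$, we have $F>0$ everywhere for large $\Lambda$.

The functions $F(t,\cdot,s)$ lie in a finite-dimensional space spanned by $1,\dots,\tau^k$ and decaying exponential polynomials. In this space, the functions that are positive on $[0,\infty)$ and have a positive coefficient of $\tau^k$ form an open convex cone. Lemma \ref{convex} gives $F=\sum_a\beta_a(t,s)\phi_a(\tau)$ with $\beta_a>0$, where the $\phi_a$ lie in this cone and span the space.

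Approximate the $\beta_a$ uniformly by trigonometric polynomials. The error in $F$ is small and has separable coordinates. Expanding it in a basis chosen from the $\phi_a$ restores the equality with coefficients that are both positive and separable.

Each coefficient now has the form $\mathbf u(t)\cdot\mathbf v(s)>0$. The curve $\mathbf v$ lies in the open convex cone $\{x:\mathbf u(t)\cdot x>0\text{ for all }t\}$. Applying Lemma \ref{convex} to $\mathbf v$ writes the coefficient as a sum of products of positive periodic functions.
\end{proof}

The next step adapts the usual removal of exponential stages from a density that vanishes at the origin \cite{OC}.

\begin{lemma}\label{peel}
Let $f$ be regular of order $d\ge1$. Let $K_c$ be the $d\times d$ matrix of a chain, with $-\Lambda$ on the diagonal and $1$ on the two adjacent diagonals, and put $\ell=(e^{K_c\tau})_{1d}$. For all large $\Lambda$,
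\[
f=\ell*F=F'*\ell ,
\]
where $F$ and $F'$ are regular of order zero with the same $\gamma$ and $k$ as $f$, and $F(t,t)=F'(t,t)=d!\,h(t)$.
\end{lemma}
\begin{proof}
The Laplace transform of $\ell$ is $1/P(z)$, where $P(z)=\det(z-K_c)=\sum_jP_jz^j$. For large $\Lambda$ all $P_j$ are positive, $P_d=1$, and $P_j/P_0\to0$ for $j\ge1$. Put $F=P(\partial_t)f$. The derivatives of $f$ of order below $d$ vanish at $\tau=0$, so $f=\ell*F$ and $F(t,t)=d!\,h(t)$.

On some interval $\tau\le\tau_0$ independent of $\Lambda$, we have $\partial_t^jf\ge0$ for $j<d$ and $\partial_t^df>0$. Hence $F>0$ there. For $\tau\ge\tau_0$ the ratios $|\partial_t^jf|/f$ are bounded by regularity, so $F\ge P_0f/2$ for large $\Lambda$. This also makes the top coefficient of $F$ in Eq.~\eqref{reg} positive. The same argument applies to $F'=P(-\partial_s)f$.
\end{proof}

\emph{Sufficiency in Theorem \ref{T1}.} We use O'Cinneide's theorem \cite{OC} in the following form. Suppose that a continuous probability density is positive on $(0,\infty)$, and that its Laplace transform is rational with a unique pole, possibly multiple, of maximal real part. Then it is the absorption-time density of a finite Markov chain with constant rates.

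This applies to each $e^{-\tau}\phi_l$ in Eq.~\eqref{prod}, after normalization. Shifting the diagonal by $1-\gamma$, and multiplying the output by $u_l$ and the input by $v_l$, realizes that term as a network. An element of positive order is realized by feeding the output of the network for $F$ into node $d$ of the chain in Lemma \ref{peel}, and reading node 1. Take the disjoint union over all nonzero $M_{ij}$ and apply Lemma \ref{norm}.

\emph{Necessity in Theorem \ref{T1}.} We show that every nonzero element $f$ of a network kernel is regular. Retain only the states on paths from its input to its output. The expansion of $U$ over paths gives (ii), with $d$ the length of the shortest such path.

The matrix $U(T,0)$ is block triangular with strictly positive diagonal blocks. By Perron's theorem, its spectral radius $e^{-\gamma T}$ is its only eigenvalue of that modulus. Floquet's theorem gives Eq.~\eqref{reg}, apart from the positivity of $g_k$. Paths through a dominant block give $f(nT,0)\ge c\,e^{-\gamma nT}$ for large $n$, with $c>0$. Hence there is a largest $k$ with $g_k\not\equiv0$, and $g_k\ge0$.

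For $s\le s'\le t'\le t$ we have
\[
U_{ab}(t,s)\ge U_{aa}(t,t')U_{ab}(t',s')U_{bb}(s',s).
\]
It follows that $f(t,s)\ge c\,f(t',s')$ whenever $t-t'$ and $s'-s$ lie in $[0,T]$. Letting $\tau\to\infty$ at fixed phases gives $g_k(t,s)\ge c'g_k(t',s')$ for any two pairs of phases, with $c'>0$. Thus $g_k>0$ everywhere.

In an embedding, $U$ decays because every hidden state can reach a visible one, so $\gamma>0$. Integrating $\mathbf 1\tp W_{\rm in}U=-\partial_t\mathbf 1\tp U$ gives (E1). \qed

\section{\label{B}Details of the embedding under detailed balance}

Let $\R$ be the set of kernels of symmetric networks,
\begin{equation}
G(t,s)=C(t)U(t,s)C(s)\tp,\qquad K=K\tp .\label{sym}
\end{equation}
We call the rows of $C$ \emph{ports}. Under detailed balance, the substitution $q_a\to q_a/\sqrt{\pi_a}$ shows that $M\Pi\in\R$. Lemma \ref{norm} gives the converse when (D1) holds.

\subsection{Necessity}

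Condition (D1) is immediate. A connected component of a symmetric network has a strictly positive one-period propagator, and hence a simple Perron root. If the component touches ports $i$ and $j$, it contributes simple functions with one common exponent to $G_{ij}$, $G_{ji}$ and $G_{ii}$. Summing over components gives the statements on exponents. Reversing the shortest paths gives $d_{ij}=d_{ji}$ and $h_{ij}=h_{ji}$. Finally, $G(t,t)=CC\tp$, and a private neighbor $a$ of $i$ contributes the term $C_{ia}^2e_ie_i\tp$. This gives (D3).

\subsection{Kernels that depend only on the time difference}

The set $\R$ is closed under sums, and under $G\mapsto B(t)GB(s)\tp$ for any matrix $B$ of rates. It is also closed under multiplication by $e^{\lambda\tau}u(t)v(s)$, with real $\lambda$ and periodic $u,v>0$. To see this, multiply $C$ by $\sqrt{uv}$ and add $\lambda+\frac12\partial_t\ln(u/v)$ to the diagonal of $K$. We use these operations freely.

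The next lemma starts from the idea that generators obeying detailed balance can average to one that violates it, as in Ref.~\cite{RSJ}. We make the averaging exact and then cancel its dependence on the phase.

\begin{lemma}\label{core}
Let $A$ be a constant $m\times m$ matrix with positive off-diagonal elements, and let $C>0$ be constant. Then $Ce^{A\tau}C\tp\in\R$, even if $A$ is not symmetric.
\end{lemma}
\begin{proof}
Let $Y$ range over $I$ and the matrices $I\pm\epsilon e_be_a\tp$ with $a\ne b$. Choose $\epsilon$ so small that $CY>0$ and each $A_Y=Y^{-1}AY$ has positive off-diagonal elements. The matrices $Ye_ae_a\tp Y\tp$ span the symmetric matrices, and their sum over $Y$ and $a$ is a positive multiple of $I$. Hence $I$ is interior to their cone, and remains so under small perturbations of them.

Let $D(\theta)$ be a smooth diagonal matrix of period 1 with positive diagonal. We require that, for each $a$, it equal $e_ae_a\tp+\eta(I-e_ae_a\tp)$ on a closed interval $\mathcal I_a$ of length $1/(2m)$. Fix $Y$. For small $\eta$ there is a symmetric matrix $Z(\theta;\xi)$ of period 1, affine in the matrix $\xi$, such that
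\[
\int_0^1ZD^{-1}d\theta=\xi ,
\]
and whose off-diagonal elements are positive for $\xi$ near $A_Y$. To construct it, take a constant diagonal. Let $Z_{ab}$ be a small positive constant plus two bump functions supported in $\mathcal I_a$ and $\mathcal I_b$. The bumps contribute multiples of $(1/\eta,1)$ and $(1,1/\eta)$ to $(\xi_{ab},\xi_{ba})$. Any given positive pair is a positive combination of these when $\eta$ is small.

Let $\partial_\theta\Psi=\delta ZD^{-1}\Psi$ with $\Psi(0)=I$. The function $[\Psi(1)-e^{\delta A_Y}]/\delta$ is smooth in $(\xi,\delta)$, and equals $\xi-A_Y$ at $\delta=0$. By the implicit function theorem, for small $\delta$ there is a $\xi$ near $A_Y$ with $\Psi(1)=e^{\delta A_Y}$. Choose $\delta$ so that $T/\delta$ is an integer. Then
\[
V(t)=Ye^{tA_Y}\Psi(t/\delta)^{-1}
\]
has period $\delta$, and $V\to Y$ uniformly as $\delta\to0$.

Evaluate $D$ and $Z$ at $t/\delta$. Consider the symmetric network with generator $D^{-1/2}ZD^{-1/2}-\frac12D^{-1}\dot D$ and port matrix $CVD^{1/2}>0$. Its propagator is $D(t/\delta)^{-1/2}V(t)^{-1}e^{A\tau}V(s)D(s/\delta)^{1/2}$. Its kernel is therefore
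\[
Ce^{A\tau}Q_Y(s)C\tp,\qquad Q_Y=VDV\tp .
\]
Time shifts give such networks for $Q_{Yj}(s)=Q_Y(s+j\delta/(2m))$, $0\le j<2m$. For every $s$, $Y$ and $a$, some $Q_{Yj}(s)$ is close to $Ye_ae_a\tp Y\tp$, provided that first $\eta$ and then $\delta$ are small. Lemma \ref{convex} gives $I=\sum_{Y,j}\beta_{Yj}(s)Q_{Yj}(s)$ with positive periodic coefficients. The corresponding sum of kernels is $Ce^{A\tau}C\tp$.
\end{proof}

\begin{lemma}\label{static}
Let $\Phi(\tau)$ be a square matrix of real exponential polynomials that converges to a matrix of rank one. Suppose that $\Phi(0)$ is symmetric positive definite, and that the elements of $\Phi(\tau)\Phi(0)^{-1/2}$ are bounded below by a positive constant. Then $\Phi\in\R$.
\end{lemma}
\begin{proof}
Write $\Phi(\tau)\Phi(0)^{-1/2}=Ce^{A\tau}X$, where $A=0\oplus A_0$, the zero block is $1\times1$, and all eigenvalues of $A_0$ have negative real part. Since the limit is positive, we may take the columns of $X$ to be positive multiples of vectors $(1,x_l)$. Then $CX=\Phi(0)^{1/2}$, and $\Phi=Ce^{A\tau}B$ with $B=XX\tp C\tp$.

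We first construct an invariant polytope, as is usual in positive realization theory \cite{OC,OMK}. The elements of $C(1,e^{A_0\tau}x)$ are uniformly positive for $x$ in the convex hull of $0$ and the $x_l$. Choose a slightly larger polytope $\mathcal P_0$ with these points in its interior, and a small $\kappa>0$, so that the same is true of $C(1,e^{(A_0+\kappa)\tau}x)$ on $\mathcal P_0$.

Put $R=I+\delta(A_0+\kappa)$. As $\delta\to0$, we have $R^j-e^{j\delta(A_0+\kappa)}\to0$ uniformly in $j$. Indeed, Euler's method converges on bounded intervals, and both terms decay exponentially in $j\delta$. Fix a small $\delta$, and let $\mathcal P$ be the convex hull of $\bigcup_{j\ge0}R^j\mathcal P_0$. This is a polytope, since $R^j\mathcal P_0\subset\mathcal P_0$ for large $j$. It satisfies $R\mathcal P\subset\mathcal P$, and $C(1,x)>0$ on $\mathcal P$.

Let $Y$ have the columns $(1,x)$, with $x$ running over the vertices of $\mathcal P$, and set
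\[
B_\epsilon=B-\epsilon^2YY\tp C\tp,\qquad X_\epsilon=B_\epsilon(CB_\epsilon)^{-1/2},\qquad V=[X_\epsilon,\ \epsilon Y].
\]
For small $\epsilon$, the matrix $CB_\epsilon$ is symmetric positive definite, and $X_\epsilon$ is close to $X$. Hence $X_\epsilon X_\epsilon\tp C\tp=B_\epsilon$ and $VV\tp C\tp=B$. Every column of $V$ is a positive multiple of some $(1,x)$ with $x\in\mathcal P$, so $CV>0$. For such $x$,
\[
A(1,x)=\delta^{-1}(1,Rx)+\kappa(1,0)-(\delta^{-1}+\kappa)(1,x).
\]
Here $(1,Rx)$ is a nonnegative combination of the columns of $V$, and the interior point $(1,0)$ is a strictly positive one. Thus $AV=VA'$ for some $A'$ with positive off-diagonal elements. We obtain $\Phi=(CV)e^{A'\tau}(CV)\tp$, and Lemma \ref{core} applies.
\end{proof}

Lemmas \ref{struct} and \ref{static} show that \emph{every scalar simple function of order zero belongs to $\R$}.

\subsection{Pairs of order zero}

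We need three observations.

(a) A single hidden state realizes the constant kernel $xx\tp$ for any $x\ge0$. By Lemma \ref{convex}, a periodic matrix $X(s)$ belongs to $\R$ if it stays in the relative interior of a convex cone generated by such matrices. This includes every periodic positive definite $2\times2$ matrix with positive elements.

(b) Let $f$ be simple of order zero, and let $g$ be real and separable with $g(t,t)<f(t,t)$. Then $f-e^{-\Lambda\tau}g\ge cf$ for some $c>0$ and all large $\Lambda$. Near $\tau=0$ this follows by continuity, and elsewhere the subtracted term is negligible relative to $f$.

(c) Let $f$ and $f'$ be simple, of order and exponent zero, with $f(t,t)=f'(t,t)=x(t)$. Then
\begin{equation}
f=\sum_lu_l(t)\phi_l(\tau)v_l(s),\qquad f'=\sum_lu'_l(t)\phi'_l(\tau)v'_l(s),\qquad u_lv_l=u'_lv'_l,\label{pair}
\end{equation}
with factors as in Lemma \ref{struct} and $\phi_l(0)=\phi'_l(0)=1$. To obtain this, start from separate normalized decompositions with indices $a$ and $b$. For $l=(a,b)$, replace $v_a$ by $v_au'_bv'_b/x$ and $v'_b$ by $v'_bu_av_a/x$.

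\begin{lemma}\label{zero}
Let $G$ be a $2\times2$ matrix of simple functions of order zero with $\gamma_{12}=\gamma_{21}\ge\max(\gamma_{11},\gamma_{22})$. If $G(t,t)$ is symmetric positive definite for all $t$, then $G\in\R$.
\end{lemma}
\begin{proof}
We may assume $\gamma_{12}=0$, so that each $G_{ii}$ is bounded below by a positive constant. Apply Eq.~\eqref{pair} to $G_{12}$ and $G_{21}$, and consider one pair $\phi,\phi'$. For large $\Lambda$, both $\psi=\phi-e^{-\Lambda\tau}$ and $\psi'=\phi'-e^{-\Lambda\tau}$ are at least $c(1-e^{-\Lambda\tau})$, with $c>0$. For $0<\sigma<1$ and $\zeta>0$ define
\[
\Phi=\begin{bmatrix}\epsilon&a\\a'&\epsilon\end{bmatrix},\quad
a=(1-\sigma)\psi+\zeta e^{-\Lambda\tau},\quad a'=\sigma\psi'+\zeta e^{-\Lambda\tau},\quad
\epsilon=\sqrt{a(\infty)a'(\infty)} .
\]
The limit of $\Phi$ has rank one. For small $\zeta$ at fixed $\sigma$, both $a$ and $a'$ lie in $[\zeta,\epsilon^2/\zeta]$. Also, $\Phi(0)^{-1/2}$ is a positive multiple of $\left[\begin{smallmatrix}1&-\rho\\-\rho&1\end{smallmatrix}\right]$ with $0<\rho<\zeta/\epsilon$. Lemma \ref{static} therefore applies. Adding the matrix with $\sigma$ and $1-\sigma$ exchanged gives
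\[
\Phi_l=\begin{bmatrix}2\epsilon_l&\phi_l-(1-2\zeta)e^{-\Lambda\tau}\\\phi'_l-(1-2\zeta)e^{-\Lambda\tau}&2\epsilon_l\end{bmatrix}\in\R,\qquad\epsilon_l=O(\sqrt\sigma).
\]

Put $A_l=\diag(u_l,u'_l)$ and $B_l=\diag(v'_l,v_l)=(v'_l/u_l)A_l$. The map $\Phi\mapsto A_l(t)\Phi B_l(s)$ then preserves $\R$. Choose $\eta>0$ so that $G(s,s)-\eta I$ remains positive definite, and set
\[
X_l(s)=\frac{u_lv_l}{G_{12}(s,s)}A_l^{-1}[G(s,s)-\eta I]B_l^{-1}.
\]
This matrix is positive definite with off-diagonal elements 1, so it belongs to $\R$ by (a). Hence
\[
\tilde G=\sum_lA_l(t)\big[\Phi_l+(1-2\zeta)e^{-\Lambda\tau}X_l(s)\big]B_l(s)\in\R ,
\]
and $\tilde G$ has the same off-diagonal elements as $G$.

On the diagonal, $\tilde G_{ii}\le O(\sqrt\sigma)+e^{-\Lambda\tau}g_i(t,s)$. Here $g_i$ is separable, is independent of $\Lambda,\sigma,\zeta$, and satisfies $g_i(t,t)=G_{ii}(t,t)-\eta$. Choose $\Lambda$ large as in (b), then $\sigma$ small, and then $\zeta$ small. Each $G_{ii}-\tilde G_{ii}$ exceeds a positive multiple of $G_{ii}$, and so is simple of order zero. Adding these scalar kernels to $\tilde G$ gives $G$.
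\end{proof}

\subsection{Pairs of positive order}

A symmetric chain feeds back on the network attached to it, so the one-way construction of Appendix \ref{A} is not available. We cancel this feedback exactly.

\begin{lemma}\label{high}
Let $f$ and $f'$ be simple with exponent zero, the same order $d\ge1$, and the same leading coefficient. For every $\epsilon>0$ there is a $2\times2$ kernel $G\in\R$ with $G_{12}=f$, $G_{21}=f'$ and $G_{11},G_{22}\le\epsilon$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction.} Lemma \ref{peel} gives $f=\ell*F$ and $f'=F'*\ell$, with a common chain and $F(t,t)=F'(t,t)$. Put $\omega=(e^{K_c\tau})_{dd}$. By Eq.~\eqref{pair} and additivity, it suffices to treat $F=u\phi v$ and $F'=u'\phi'v'$, where $uv=u'v'$. Choose $\kappa>0$ so that $\omega$, $\phi-\phi(\infty)$ and $\phi'-\phi'(\infty)$ are $O(e^{-2\kappa\tau})$.

For small $\sigma$, let $b=(\frac12-\sigma)e^{-\tau/\sigma}$ and split
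\[
(\phi,\phi')=\big((1-\sigma)\phi-b,\ \sigma\phi'+b\big)+\big(\sigma\phi+b,\ (1-\sigma)\phi'-b\big).
\]
We treat each of these two pairs separately. After dividing each function by its limit, we have
\[
F=c\,u(t)\psi(\tau)v(s),\qquad F'=c'u'(t)\psi'(\tau)v'(s),\qquad cc'=O(\sigma),
\]
and still $F(t,t)=F'(t,t)$. Both $\psi$ and $\psi'$ obey
\begin{equation}
\psi\ge\max(c_0,\,1-c_1e^{-\kappa\tau}),\qquad\int_0^\infty e^{\kappa\tau}|\psi-1|\,d\tau\le c_1,\label{unif}
\end{equation}
with $c_0,c_1>0$ independent of small $\sigma$.

\emph{Step 2: an auxiliary kernel.} A kernel acts on functions of one time by
\[
(\omega u)(t)=\int_{-\infty}^t\omega(t,s)u(s)\,ds,\qquad(v'\omega)(s)=\int_s^\infty v'(t)\omega(t,s)\,dt .
\]
For small $\eta>0$ and $\Lambda'\ge2\kappa$, let
\[
E=\eta\Lambda'e^{-\Lambda'\tau},\qquad\tilde u=u-E\omega u,\qquad\tilde v=v'-v'\omega E .
\]
Then $\tilde u=u+O(\eta)$ and $\tilde v=v'+O(\eta)$. By Fubini's theorem, the right-hand side of
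\[
\dot x=\tilde v\cdot(\omega u)-(v'\omega)\cdot\tilde u
\]
has zero mean. Let $x$ be the periodic solution with mean $1/\eta$, so that $x=1/\eta+O(1)$. The function $\mu=(v'\omega)\tilde u/x$ lies between two positive multiples of $\eta$. Define
\begin{align*}
H_{11}&=E+\frac{\tilde u(t)}{x(t)}\,e^{-\int_s^t\mu}\,\tilde v(s),&H_{12}&=F-H_{11}*\omega*F,\\
H_{21}&=F'-F'*\omega*H_{11},&H_{22}&=\sigma e^{-\overline\mu\tau}.
\end{align*}
The identities $\dot x+\mu x=\tilde v\cdot(\omega u)$ and $\int_s^\infty\mu(t)e^{-\int_s^t\mu}dt=1$ give
\begin{equation}
H_{11}\omega u=u,\qquad v'\omega H_{11}=v'.\label{fix}
\end{equation}

\emph{Step 3: positivity.} Fix $s$, extend $\psi$ by zero to negative arguments, and write $\omega[u\psi(\cdot-s)]=\omega u+\Delta$. Then $\Delta(r)=-(\omega u)(r)$ for $r<s$. By Eq.~\eqref{unif}, $\Delta(r)=O(e^{-\kappa(r-s)})$ for all $r$. Using Eq.~\eqref{fix}, we find
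\begin{equation}
\frac{H_{12}(t,s)}{c\,v(s)}=u(t)[\psi(\tau)-1]-(E\Delta)(t)
+\frac{\tilde u(t)}{x(t)}e^{-\int_s^t\mu}\Big[x(s)-\int_s^te^{\int_s^r\mu}\tilde v(r)\Delta(r)\,dr\Big].\label{H12}
\end{equation}
Take $\eta$ so small that $\mu\le\kappa/2$. The last integral is then $O(1)$, and $E\Delta=O(\eta e^{-\kappa\tau})$. Hence
\begin{equation}
H_{12}=c\,u(t)v(s)\Big[\psi(\tau)-1+(1+O(\eta))e^{-\int_s^t\mu}\Big],\label{Hest}
\end{equation}
uniformly in $t,s,\sigma$ and $\Lambda'$.

For $H_{21}$, fix $t$ and write $[v'\psi'(t-\cdot)]\omega=v'\omega+\Delta'$. Now $\Delta'=-v'\omega$ for $r>t$, and $\Delta'(r)=O(e^{-\kappa(t-r)})$. The second identity in Eq.~\eqref{fix} gives
\begin{equation}
\frac{H_{21}(t,s)}{c'u'(t)}=v'(s)[\psi'(\tau)-1]-(\Delta'E)(s)
+\tilde v(s)e^{-\int_s^t\mu}\Big[1-\int_s^te^{\int_r^t\mu}\frac{\tilde u(r)}{x(r)}\Delta'(r)\,dr\Big].\label{H21}
\end{equation}
This yields the primed version of Eq.~\eqref{Hest}.

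By Eq.~\eqref{unif}, the bracket in Eq.~\eqref{Hest} is at least $e^{-\int_s^t\mu}[1-O(\eta)-c_1e^{-\kappa\tau/2}]$. This is positive beyond a fixed $\tau_0$. For $\tau\le\tau_0$ the bracket is at least $c_0-O(\eta)$. We can therefore fix $\eta$, independently of $\sigma$ and $\Lambda'$, so that $H_{12}$ and $H_{21}$ are positive for all $t\ge s$.

Both are Floquet sums. After multiplication by $e^{\int_s^t\mu}$, Eqs.~\eqref{H12} and \eqref{H21} approach positive products of periodic functions as $\tau\to\infty$. All four elements of $H$ are thus simple, of order zero and exponent $\overline\mu$. The matrix $H(t,t)$ is symmetric. It is positive definite once $\Lambda'$ is so large that $\eta\Lambda'\sigma>\max_tF(t,t)^2$. Lemma \ref{zero} then gives $H\in\R$.

\emph{Step 4: attaching the chain.} Couple node $d$ of the chain symmetrically to the network for $H$, using its first port as the coupling vector. Take node 1 of the chain as the new first port, and keep the second port. Let $G\in\R$ be the resulting kernel.

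For a unit source at port 2, the input $j$ to node $d$ obeys $j=H_{12}+H_{11}*\omega*j$. This Volterra equation has the unique solution $j=F$. Consequently,
\[
G_{12}=\ell*F,\qquad G_{22}=H_{22}+H_{21}*\omega*F .
\]
For a unit source at port 1, the amplitude $a$ at node $d$ obeys $a=\ell+\omega*H_{11}*a$. Consequently,
\[
G_{21}=H_{21}*a=F'*(a-\omega*H_{11}*a)=F'*\ell .
\]

It remains to bound the diagonal. We have $\omega*F=O(c)$ and $\int_{-\infty}^tH_{21}(t,r)\,dr=O(c'/\eta)$. Thus $G_{22}=O(\sigma)$ at fixed $\eta$. By Eq.~\eqref{fix}, the positive periodic vector $y(t)=\int_{-\infty}^te^{K_c(t-r)}e_du(r)\,dr$ solves
\[
\dot y=K_cy+e_d\int_{-\infty}^tH_{11}(t,r)y_d(r)\,dr .
\]
The response to a source at node 1 at time $s$ solves the same equation with lower limit $s$. All couplings are nonnegative, so comparison gives $G_{11}(t,s)\le y_1(t)/y_1(s)\le\max u/\min u$.

Finally, multiply the two ports by $\sigma^{1/4}$ and $\sigma^{-1/4}$. The off-diagonal elements are unchanged, and both diagonal elements become $O(\sqrt\sigma)$.
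\end{proof}

\subsection{Completion of the proofs}

\emph{Sufficiency in Theorem \ref{T2}.} Let $\mathcal Z$ be the set of pairs $i\ne j$ with $G_{ij}\not\equiv0$ and $d_{ij}=0$. Work in the space of symmetric matrices supported on $\mathcal Z$ and the diagonal, and consider the cone of completely positive matrices in this space. A strictly diagonally dominant matrix that is positive on this support is interior to the cone. Indeed, it is a positive combination of the basis matrices $e_ie_i\tp$ and $(e_i+e_j)(e_i+e_j)\tp$. For small $\epsilon$, the identity
\[
G(s,s)-\tfrac\eta2I=(1-\epsilon)[G(s,s)-\eta I]+\big\{\epsilon[G(s,s)-\eta I]+\tfrac\eta2I\big\}
\]
and (D3) therefore show that the left-hand side is interior.

By (a), $X(s)=(1-\epsilon)[G(s,s)-\frac\eta2I]$ belongs to $\R$. By (b), the kernel $G'=G-e^{-\Lambda\tau}X(s)$ still satisfies (D2) for large $\Lambda$. At equal times its diagonal elements are at least $\eta/2$, and its other elements are $O(\epsilon)$. It suffices to realize $G'$.

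For each unordered pair in $\mathcal Z$, apply Lemma \ref{zero} to the matrix with off-diagonal elements $G'_{ij},G'_{ji}$ and diagonal elements $G'_{ii}/N,G'_{jj}/N$. It is positive definite at equal times when $\epsilon$ is small. At least $G'_{ii}/N$ of each diagonal element remains unused.

For each other nonzero pair, apply Lemma \ref{high} after extracting the factor $e^{-\gamma_{ij}\tau}$. The diagonal elements produced are simple, by the necessity part. They are bounded by an arbitrarily small multiple of $e^{-\gamma_{ij}\tau}$. Since $\gamma_{ij}\ge\gamma_{ii}$, their total at $i$ can be kept below $G'_{ii}/(2N)$.

What remains of each diagonal element is simple of order zero. Realize it by a scalar network attached to $i$ alone, which also supplies a private neighbor. Thus $G\in\R$, and Lemma \ref{norm} with (D1) completes the proof. \qed

\emph{Proof of the Corollary.} For the first claim, realize each $M^{(n)}_{ij}$ by its own network and count $n$ on leaving it. The rescaling in Lemma \ref{norm} does not change these kernels.

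For sufficiency in the second claim, apply Lemma \ref{high} to each pair $G^{(n)}_{ij},G^{(-n)}_{ji}$ of positive order. Attach port 1 to $i$ and port 2 to $j$, where $i=j$ is allowed. No hidden state belongs to both ports. Count $n$ on leaving through port 1 and $-n$ on entering through it. Excursions that return through their entry port then have count zero, and are absorbed into the diagonal of $G^{(0)}$ as above.

For necessity, note that every cycle within a hidden component has count zero, since otherwise infinitely many $M^{(n)}$ would be nonzero. The count of an excursion is then fixed by its entry and exit edges. The necessity argument for Theorem \ref{T2} applies to each such pair of edges. \qed

\section{\label{C}Current of the six-state model}

In the model of Ref.~\cite{PH}, each $p_i$, $i=1,2$, exchanges probability with $q^{\rm L}_i$ and $q^{\rm R}_i$ at rate $w$ in both directions. The jumps $q_1^{\rm L}\to q_2^{\rm L}$ and $q_2^{\rm R}\to q_1^{\rm R}$ have rate $k_1$, and their reverses have rate $k_2$. The current is $J=k_1q_2^{\rm R}-k_2q_1^{\rm R}$.

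The unique periodic state is invariant under the simultaneous exchanges $1\leftrightarrow2$ and ${\rm L}\leftrightarrow{\rm R}$. Hence $\dot p_i=w(\frac12-3p_i)$, so that $p_i=\frac16$ and $q_1^{\rm R}+q_2^{\rm R}=\frac13$. The difference $y=q_1^{\rm R}-q_2^{\rm R}$ obeys
\[
\dot y=2J-wy=\tfrac13(k_1-k_2)-(k_1+k_2+w)y ,
\]
which gives $\overline J=w\overline y/2$. This scalar equation can be integrated as in the two-state problem \cite{TFHH}. With $\theta=\Omega t-\varphi/2$ and $z=2r\cos(\varphi/2)/\Omega$,
\[
y=-\frac{2r}{3}\sin\frac\varphi2\int_0^\infty e^{-\Gamma\tau-z[\sin\theta-\sin(\theta-\Omega\tau)]}\sin(\theta-\Omega\tau)\,d\tau .
\]
Averaging over the midpoint phase $\theta-\Omega\tau/2$ yields
\[
\overline J=-\frac{wr}{3}\sin\frac\varphi2\int_0^\infty e^{-\Gamma\tau}\sin\frac{\Omega\tau}{2}\;I_1\!\Big(2z\sin\frac{\Omega\tau}{2}\Big)d\tau ,
\]
where $I_1(2x)=\sum_{m\ge1}x^{2m-1}/[m!(m-1)!]$ is the modified Bessel function. Two integrations by parts and induction on $m$ give
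\[
\int_0^\infty e^{-\Gamma\tau}\sin^{2m}\frac{\Omega\tau}{2}\,d\tau=\frac{(2m)!\,(\Omega/2)^{2m}}{\Gamma\prod_{j=1}^m(\Gamma^2+j^2\Omega^2)} .
\]
Termwise integration proves Eq.~\eqref{J}. Equation \eqref{Jad} follows by monotone convergence from $\sum_{m\ge1}m\binom{2m}{m}x^{m-1}=2(1-4x)^{-3/2}$.

\end{document}
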